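\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\wh}{\operatorname{wh}}

\begin{document}

\title[Whittaker modules and cuspidal modules]{A direct equivalence between Whittaker and cuspidal modules over the Lie algebra of polynomial vector fields}
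\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_n$ be the Lie algebra of polynomial vector fields on $\C^n$. Liu and Zhao proved that, for every dominant integral weight $\gamma$ of $\gl_n$, the category $\Omega_{\one}^{[\gamma]}$ of Whittaker $W_n$-modules is equivalent to a category $\cc_\alpha^{[\gamma]}$ of cuspidal modules. We give a short proof. The equivalence is the weighting functor, and its inverse takes the generalized Whittaker vectors in the product of the weight spaces. The proof uses neither a localization of $U(W_n)$ nor a classification of simple modules.
\end{abstract}

\maketitle

\noindent{\em 2020 Math. Subj. Class.:} 17B10, 17B65, 17B66

\section{Introduction}

There are two standard ways to pass between weight modules and non-weight modules over a Lie algebra. One can complete a weight module to the product of its weight spaces and take generalized Whittaker vectors there. This goes back to Kostant \cite{K}, and Backelin \cite{B} studied it as a functor on the category $\mathcal{O}$. In the other direction, one can apply the weighting functor, which Nilsson \cite{N} introduced following a suggestion of Mathieu. The point of this paper is that, for the Lie algebra $W_n$ of polynomial vector fields, these two constructions are inverse to each other.

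The constant vector fields form a Whittaker pair with $W_n$ in the sense of Batra and Mazorchuk \cite{BM}. The simple objects of the resulting Whittaker category $\Omega_\one$ were classified by Zhao and Liu \cite{ZL}, with the weighting functor as one of the tools. The simple bounded weight modules were classified by Xue and L\"u \cite{XL}. Both answers are given by the tensor modules of Shen and Larsson, see \cite{Sh,La,LLZ}. Liu and Zhao explained this similarity by showing that each subcategory $\Omega_\one^{[\gamma]}$ is equivalent to a cuspidal category $\cc_\alpha^{[\gamma]}$, see \cite[Theorem 4.10]{LZ}. They localize $U(W_n)$, split off a centralizer $H_n$ as a tensor factor by constructing explicit generators, and deduce the simple finite dimensional $H_n$-modules from \cite{ZL}. Both categories are then compared with a category of $H_n$-modules. The same method is used for $\mathfrak{sl}_{n+1}$ in \cite{LL} and for Whittaker modules over $\bar S_2$ in \cite{ZZL}. Recently Liu \cite{L} obtained a tensor product decomposition of this kind for finite dimensional simple Lie algebras from a lemma on locally nilpotent derivations.

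We prove the theorem of Liu and Zhao without any intermediate algebra. The two functors come with obvious maps comparing their composites with the identity, and it is enough to test these maps on Whittaker vectors. The subcategories are then matched by multiplication with one formal exponential series. The only facts taken from the literature are the constructions of the tensor modules and of the de Rham maps, which are needed to state the theorem. The other results of \cite{LZ}, on the structure of $H_n$ and the direct sum decomposition of $\Omega_\one$, are neither used nor reproved.

Section 2 contains the definitions. In Section 3, we show that for every $\alpha\in\C^n$ the whole category $\Omega_\one$ is equivalent to a category $\cb_\alpha$ of weight modules, see Theorem \ref{equiv}. In Section 4, we evaluate this equivalence on tensor modules. We conclude that $\Omega_\one^{[\gamma]}$ is equivalent to $\cc_\alpha^{[\gamma]}$ whenever none of the numbers $\alpha_i-\gamma_i$, $|\alpha|+\gamma_i$ is an integer, see Theorem \ref{main}.

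All vector spaces are over $\C$, and all categories of modules are full subcategories. We write $\be_1,\dots,\be_n$ for the standard basis of $\C^n$, and put $\one=(1,\dots,1)$ and $|\nu|=\nu_1+\dots+\nu_n$ for $\nu\in\C^n$.

\section{Preliminaries}

\subsection{The Lie algebra $W_n$}
Fix $n\geq1$. Let $A_n=\C[t_1,\dots,t_n]$ and $W_n=\operatorname{Der}(A_n)$. Put $\p_i=\frac{\p}{\p t_i}$, $h_i=t_i\p_i$ and $E_n=h_1+\dots+h_n$, and let $\mh_n$ be the span of the $h_i$. The vector fields $x=t^{\bm}\p_j$, $\bm\in\Z_{\geq0}^n$, form a basis of $W_n$. Such an $x$ has weight $\beta=\bm-\be_j\in\Z^n$, that is, $[h_i,x]=\beta_ix$ for all $i$. Each $\operatorname{ad}\p_i$ is locally nilpotent on $W_n$.

For a $W_n$-module $M$ and $\nu\in\C^n$, set
$$\begin{aligned}
\wh(M)&=\{v\in M\mid \p_iv=v\text{ for all }i\},\\
M_\nu&=\{v\in M\mid h_iv=\nu_iv\text{ for all }i\}.
\end{aligned}$$

\subsection{The categories $\Omega_\one$, $\cb_\alpha$ and $\cc_\alpha$}

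\begin{definition}
The category $\Omega_\one$ consists of the $W_n$-modules $M$ such that every $\p_i-1$ is locally nilpotent on $M$ and $\dim\wh(M)<\infty$.
\end{definition}

\begin{definition}
Let $\alpha\in\C^n$, and let $N=\bigoplus_{\nu\in\alpha+\Z^n}N_\nu$ be a $W_n$-module with all $N_\nu$ finite dimensional. It belongs to $\cb_\alpha$ if every $\p_i$ is bijective on $N$. It belongs to the cuspidal category $\cc_\alpha$ if all the operators $\p_i$, $t_i\p_j$ $(j\neq i)$ and $t_iE_n$ are injective on $N$.
\end{definition}

Morphisms in $\cb_\alpha$ commute with the operators $\p_i^{-1}$, so their kernels and cokernels lie in $\cb_\alpha$. Thus $\cb_\alpha$ is abelian. Recall that a Serre subcategory of an abelian category is one closed under subobjects, quotients and extensions.

\begin{lemma}\label{serre}
$\cc_\alpha$ is a Serre subcategory of $\cb_\alpha$.
\end{lemma}

\begin{proof}
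Let $N\in\cc_\alpha$. The injections $\p_i:N_{\nu+\be_i}\to N_\nu$ and $t_iE_n:N_\nu\to N_{\nu+\be_i}$ show that all $N_\nu$, $\nu\in\alpha+\Z^n$, have the same dimension. Hence the operators defining $\cc_\alpha$ are bijective on $N$, and in particular $N\in\cb_\alpha$. Injectivity passes to submodules and extensions. Finally, an operator which is bijective on a module and on a submodule is bijective on the quotient.
\end{proof}

\subsection{Tensor modules}
Let $\cd_n$ be the Weyl algebra generated by the $t_i$ and $\p_i$, and let $E_{ij}$ be the matrix units of $\gl_n$. We recall two constructions, see \cite{Sh,La,LLZ}. For any $\cd_n$-module $P$ and $\gl_n$-module $V$, the space $T(P,V)=P\otimes V$ is a $W_n$-module under
\begin{equation}\label{action}
t^{\bm}\p_j(p\otimes v)=t^{\bm}\p_jp\otimes v+\sum_{i=1}^nm_it^{\bm-\be_i}p\otimes E_{ij}v.
\end{equation}
For $0\leq k<n$, the de Rham map
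$$\pi_k^P:T(P,{\textstyle\bigwedge^k}\C^n)\to T(P,{\textstyle\bigwedge^{k+1}}\C^n),\qquad p\otimes v\mapsto\sum_{j=1}^n\p_jp\otimes(\be_j\wedge v),$$
is a $W_n$-homomorphism. As the formulas show, both constructions are functorial in $P$.

Let $\Lambda_+$ be the set of $\lambda\in\C^n$ with $\lambda_i-\lambda_{i+1}\in\Z_{\geq0}$ for all $i<n$. For $\lambda\in\Lambda_+$, the simple $\gl_n$-module $V(\lambda)$ of highest weight $\lambda$ is finite dimensional, and its weights lie in $\lambda+\Z^n$. With $\delta_0=0$ and $\delta_k=\be_1+\dots+\be_k$, we have $V(\delta_k)=\bigwedge^k\C^n$. Put
$$L(P,V(\lambda))=\begin{cases}
\operatorname{im}\pi^P_0,&\lambda=\delta_0,\\
\operatorname{im}\pi^P_{k-1},&\lambda=\delta_k,\ 1\leq k\leq n,\\
T(P,V(\lambda)),&\text{otherwise}.
\end{cases}$$

\subsection{The subcategories $\Omega_\one^{[\gamma]}$ and $\cc_\alpha^{[\gamma]}$}
We need two kinds of $\cd_n$-modules. The first is $P(\mu)=t^\mu\C[t_1^{\pm1},\dots,t_n^{\pm1}]$, $\mu\in\C^n$, with the natural action. The second is $A_n^\one$, the space $A_n$ on which $t_i$ acts by multiplication and $\p_i$ acts by $f\mapsto\frac{\p f}{\p t_i}+f$. For finite dimensional $V$, formula \eqref{action} shows that $T(A_n^\one,V)\in\Omega_\one$ and $\wh(T(A_n^\one,V))=1\otimes V$.

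\begin{definition}[\cite{LZ}]
For $\gamma\in\Lambda_+$, put $[\gamma]=\Lambda_+\cap(\gamma+\Z^n)$. Then $\Omega_\one^{[\gamma]}$ is the smallest Serre subcategory of $\Omega_\one$ containing all $L(A_n^\one,V(\lambda))$ with $\lambda\in[\gamma]$. Likewise, $\cc_\alpha^{[\gamma]}$ is the smallest Serre subcategory of $\cc_\alpha$ containing all cuspidal $L(P(\mu),V(\lambda))$ with $\lambda\in[\gamma]$ and $\lambda+\mu\in\alpha+\Z^n$.
\end{definition}

The last two conditions force $P(\mu)=P(\alpha-\gamma)$. The generating modules are simple by \cite{LLZ}, but we will not use this.

\section{Weighting and completion of $W_n$-modules}

In this section, $\alpha\in\C^n$ is arbitrary, $\nu$ runs over $\alpha+\Z^n$, and $x$ denotes an element of $W_n$ of weight $\beta$.

\subsection{The weighting functor}
The next lemma is \cite[Lemma 4.1]{ZL}. We include a proof, which treats one variable at a time as in \cite{ZZL}.

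\begin{lemma}\label{free}
If every $\p_i-1$ is locally nilpotent on a $W_n$-module $M$, then the action map $U(\mh_n)\otimes\wh(M)\to M$ is bijective. Consequently, a homomorphism between two such modules is an isomorphism if it is bijective on the subspaces $\wh$.
\end{lemma}

\begin{proof}
Let $K_i=\{v\in M\mid\p_jv=v\text{ for }j\leq i\}$, so that $K_0=M$ and $K_n=\wh(M)$. The operators $h_i$ and $\p_i$ preserve $K_{i-1}$. It suffices to show that $\C[h_i]\otimes K_i\to K_{i-1}$ is bijective for each $i$.

Since $\p_ih_i=(h_i+1)\p_i$, we have $(\p_i-1)f(h_i)v=(f(h_i+1)-f(h_i))v$ for $v\in K_i$ and any polynomial $f$. Hence
$$(\p_i-1)^k(v_0+h_iv_1+\dots+h_i^kv_k)=k!\,v_k,\qquad v_0,\dots,v_k\in K_i.$$
This gives injectivity. If $w\in K_{i-1}$ is killed by $(\p_i-1)^{k+1}$, then $v=(\p_i-1)^kw$ lies in $K_i$, and $w-\frac1{k!}h_i^kv$ is killed by $(\p_i-1)^k$. Surjectivity follows by induction on $k$.
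\end{proof}

Let $I_\nu$ be the ideal of $U(\mh_n)$ generated by the $h_i-\nu_i$. For $M$ as in Lemma \ref{free}, the quotient map restricts to a bijection
\begin{equation}\label{first}
\wh(M)\xrightarrow{\ \sim\ }M/I_\nu M.
\end{equation}
The left side is left exact in $M$ and the right side is right exact. So $\wh$ is exact on these modules. In particular, $\Omega_\one$ is closed under submodules and quotients, and is abelian.

Following \cite{N}, for $M\in\Omega_\one$ we set
$$F(M)=\bigoplus_\nu M/I_\nu M,\qquad x(w+I_\nu M)=xw+I_{\nu+\beta}M.$$
The action is well defined because $x(h_i-\nu_i)=(h_i-\nu_i-\beta_i)x$, and the bracket relations are inherited from $M$. Clearly $F(M)_\nu=M/I_\nu M$. Under \eqref{first}, each map $\p_i:F(M)_\nu\to F(M)_{\nu-\be_i}$ becomes the identity of the finite dimensional space $\wh(M)$. Thus $F$ is a functor from $\Omega_\one$ to $\cb_\alpha$.

\subsection{The completion functor}
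For $N\in\cb_\alpha$, the product $\widehat N=\prod_\nu N_\nu$ is a $W_n$-module under $(xu)_{\nu+\beta}=xu_\nu$. Following \cite{K,B}, we set
$$G(N)=\{u\in\widehat N\mid(\p_i-1)^ku=0\text{ for all }i\text{ and all large }k\}.$$
This is a submodule, since $\operatorname{ad}\p_i$ is locally nilpotent and
$$(\p_i-1)^kx=\sum_{j=0}^k\binom kj\big((\operatorname{ad}\p_i)^jx\big)(\p_i-1)^{k-j}.$$
The $\p_i$ are commuting bijections of $N$. So $u\in\widehat N$ is fixed by all of them if and only if, for one chosen $\nu$, we have $u_{\nu-\br}=\p_1^{r_1}\cdots\p_n^{r_n}u_\nu$ for all $\br\in\Z^n$. Therefore $u\mapsto u_\nu$ is a bijection
\begin{equation}\label{second}
\wh(G(N))\xrightarrow{\ \sim\ }N_\nu.
\end{equation}
Thus $G$ is a functor from $\cb_\alpha$ to $\Omega_\one$.

\subsection{Equivalence between $\Omega_\one$ and $\cb_\alpha$}

\begin{theorem}\label{equiv}
For every $\alpha\in\C^n$, the functors $F:\Omega_\one\to\cb_\alpha$ and $G:\cb_\alpha\to\Omega_\one$ are quasi-inverse equivalences.
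\end{theorem}

\begin{proof}
For $M\in\Omega_\one$ and $N\in\cb_\alpha$, consider
$$\begin{aligned}
\eta&:M\to GF(M),& w&\mapsto(w+I_\nu M)_\nu,\\
\varepsilon&:FG(N)\to N,\quad& u+I_\nu G(N)&\mapsto u_\nu.
\end{aligned}$$
By the definitions of the actions, $\eta$ is a homomorphism into $\widehat{F(M)}$. Its image lies in $GF(M)$ because the $\p_i-1$ are locally nilpotent on $M$. The map $\varepsilon$ is well defined because $I_\nu N_\nu=0$, and it is a homomorphism because $(xu)_{\nu+\beta}=xu_\nu$. Both maps are natural.

In the sequence
$$\wh(M)\xrightarrow{\ \eta\ }\wh(GF(M))\longrightarrow F(M)_\nu,$$
the second map is the bijection \eqref{second} and the composite is the bijection \eqref{first}. So the first map is bijective, and $\eta$ is an isomorphism by Lemma \ref{free}. In the sequence
$$\wh(G(N))\longrightarrow FG(N)_\nu\xrightarrow{\ \varepsilon\ }N_\nu,$$
the first map is the bijection \eqref{first} and the composite is the bijection \eqref{second}. So $\varepsilon$ is bijective on every weight space.
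\end{proof}

\begin{remark}
Besides the brackets among the $h_i$ and $\p_i$, this section used only that $W_n$ is spanned by vectors with weights in $\Z^n$ and that each $\operatorname{ad}\p_i$ is locally nilpotent. Hence Theorem \ref{equiv} also holds for every subalgebra of $W_n$ containing all $h_i$ and $\p_i$, such as $\mathfrak{sl}_{n+1}$ or the algebra of vector fields with constant divergence.
\end{remark}

\section{Equivalences between Whittaker blocks and cuspidal blocks}

In this section, we fix $\gamma\in\Lambda_+$ and any $\alpha\in\C^n$ such that
\begin{equation}\label{generic}
\alpha_i-\gamma_i\notin\Z,\qquad|\alpha|+\gamma_i\notin\Z,\qquad i=1,\dots,n.
\end{equation}
Such $\alpha$ exist: $\alpha=\gamma+c\one$ works for all but countably many $c\in\C$. We write $P=P(\alpha-\gamma)$.

\subsection{Tensor modules under the functor $G$}
We first check cuspidality. The criterion is the one stated in \cite[Lemma 2.7]{LZ}.

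\begin{lemma}\label{cusp}
For $\lambda\in[\gamma]$, the module $T(P,V(\lambda))$ lies in $\cc_\alpha$, and $\dim T(P,V(\lambda))_\alpha=\dim V(\lambda)$. Moreover, $L(P,V(\lambda))\in\cc_\alpha$.
\end{lemma}

\begin{proof}
Let $\mu\in\alpha-\gamma+\Z^n$, and let $v\in V(\lambda)$ have weight $\kappa\in\gamma+\Z^n$. Then $t^\mu\otimes v$ has weight $\mu+\kappa$. So the set of weights is $\alpha+\Z^n$, and each has multiplicity $\dim V(\lambda)$. For $j\neq i$, formula \eqref{action} gives
$$\begin{aligned}
\p_i(t^\mu\otimes v)&=\mu_i\,t^{\mu-\be_i}\otimes v,\\
t_i\p_j(t^\mu\otimes v)&=\mu_j\,t^{\mu+\be_i-\be_j}\otimes v+t^\mu\otimes E_{ij}v,\\
t_iE_n(t^\mu\otimes v)&=(|\mu+\kappa|+\kappa_i)\,t^{\mu+\be_i}\otimes v+\sum_{l\neq i}t^{\mu+\be_l}\otimes E_{il}v.
\end{aligned}$$
Grade $P\otimes V(\lambda)$ by the eigenvalues of $1\otimes E_{ii}$, which lie in $\gamma_i+\Z$. In each line, the coefficient of the first term is nonzero by \eqref{generic}, so this term defines an injective operator of degree $0$. The remaining terms have degree $1$. Looking at the lowest homogeneous component of a nonzero vector, we see that all three operators are injective.

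The last assertion holds because $L(P,V(\lambda))$ is a submodule of $T(P,V(\lambda'))$ for some $\lambda'\in[\gamma]$.
\end{proof}

\begin{proposition}\label{tensor}
For $\lambda\in[\gamma]$, we have $G(L(P,V(\lambda)))\cong L(A_n^\one,V(\lambda))$.
\end{proposition}

\begin{proof}
Let $\widehat P$ be the $\cd_n$-module of all formal series $\sum_{\mu\in\alpha-\gamma+\Z^n}c_\mu t^\mu$. It contains Heaviside's exponential series
$$\xi=\sum_{\mu\in\alpha-\gamma+\Z^n}\frac{t^\mu}{\Gamma(\mu_1+1)\cdots\Gamma(\mu_n+1)}\neq0.$$
From $\Gamma(z+1)=z\Gamma(z)$ we get $\p_i\xi=\xi$ for all $i$. Hence $\iota:A_n^\one\to\widehat P$, $f\mapsto f\xi$, is a $\cd_n$-homomorphism.

Let $V=V(\lambda)$, with a basis $v_1,\dots,v_d$ of weight vectors. The completion of $T(P,V)$ is $T(\widehat P,V)$, since both consist of all formal sums $\sum c_{\mu,s}t^\mu\otimes v_s$ with the termwise action. As $T(A_n^\one,V)\in\Omega_\one$, we obtain a $W_n$-homomorphism
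$$\iota\otimes1:T(A_n^\one,V)\to G(T(P,V)).$$
On Whittaker vectors it is the injective map $1\otimes v\mapsto\xi\otimes v$. By \eqref{second} and Lemma \ref{cusp}, the space $\wh(G(T(P,V)))$ has dimension $\dim V$. So $\iota\otimes1$ is an isomorphism by Lemma \ref{free}. This proves the claim unless $\lambda$ is one of the $\delta_k$.

In the remaining case, all of $\delta_0,\dots,\delta_n$ lie in $[\gamma]$. The map $G(\pi_k^P)$ is the restriction of $\pi_k^{\widehat P}$. Since $\iota$ commutes with the $\p_j$, the isomorphisms $\iota\otimes1$ identify $\pi_k^{A_n^\one}$ with $G(\pi_k^P)$. An equivalence of abelian categories preserves images, so Theorem \ref{equiv} gives $G(\operatorname{im}\pi_k^P)\cong\operatorname{im}\pi_k^{A_n^\one}$ for $0\leq k<n$.
\end{proof}

\subsection{Equivalence between $\Omega_\one^{[\gamma]}$ and $\cc_\alpha^{[\gamma]}$}
We can now prove the theorem of Liu and Zhao.

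\begin{theorem}\label{main}
Let $\gamma\in\Lambda_+$. For every $\alpha\in\C^n$ satisfying \eqref{generic}, the functors $F$ and $G$ restrict to quasi-inverse equivalences between $\Omega_\one^{[\gamma]}$ and $\cc_\alpha^{[\gamma]}$. In particular, $\Omega_\one^{[\gamma]}$ is equivalent to $\cc_\alpha^{[\gamma]}$ for some $\alpha\in\C^n$.
\end{theorem}

\begin{proof}
By Lemmas \ref{serre} and \ref{cusp}, $\cc_\alpha^{[\gamma]}$ is the smallest Serre subcategory of $\cb_\alpha$ containing the modules $L(P,V(\lambda))$, $\lambda\in[\gamma]$. By Theorem \ref{equiv}, $G$ identifies it with the smallest Serre subcategory of $\Omega_\one$ containing the modules $G(L(P,V(\lambda)))$. By Proposition \ref{tensor}, this subcategory is $\Omega_\one^{[\gamma]}$.
\end{proof}

\end{document}
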